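# Identification beyond Rank Ordering in Multinomial Choice Models with Independent Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies what choice probabilities reveal about utilities in the multinomial model of Manski (1975). Errors are additive and i.i.d. across alternatives, with a distribution that may vary freely with covariates and unobserved heterogeneity. The model is usually analyzed through its rank-order property. We show that, with three or more alternatives, it also bounds ratios of utility differences. With exactly three alternatives we obtain the sharp identified set, which is a convex cone defined by linear inequalities with integer slopes. The new restrictions can point identify the coefficients even if the ranking of alternatives never changes. They also give cube-root convergence of the maximum score estimator without any condition on the error density. These conclusions fail when the errors are only exchangeable.

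## 1 Introduction

This paper addresses the identified set in the original maximum score model. An agent chooses among $J$ alternatives according to

$$y=\arg\max_{j\in\{1,\dots,J\}}\{X_j'\beta_0+\epsilon_j\}.\tag{1}$$

The errors are i.i.d. across alternatives given $X$ and an unobserved characteristic $A$ of any dimension. Their distribution is otherwise unrestricted. Write $v_j=X_j'\beta_0$, and let $p_j$ be the probability of choosing $j$ given $X$.

Manski (1975) showed that $p$ is ordered like $v$. Velez and Brown (2019) found a further restriction while studying quantal response: if $J=3$ and $v_1-v_2>v_2-v_3>0$, then $p_2\le 1/3$. Both restrictions require only exchangeable errors. To our knowledge, the sharp identified set has not been derived for any $J\ge3$, nor has it been determined what independence adds to exchangeability.

We show that independence adds an infinite family of restrictions. With three alternatives and $v_1>v_2>v_3$,

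$$p_2-p_3\le\left(3\left\lceil\frac{v_2-v_3}{v_1-v_2}\right\rceil-2\right)(p_1-p_2),\tag{2}$$

and the constant is best possible at every $v$. For instance, the shares $(0.46,0.44,0.10)$ imply $v_2-v_3>6(v_1-v_2)$. Under exchangeability they imply only $v_2-v_3>v_1-v_2$. We prove inequalities of this type for every $J$.

The reason is as follows. If the two leading alternatives have nearly equal shares, then two error draws rarely fall within $a=v_1-v_2$ of each other. Independent draws that rarely fall within $a$ also rarely fall within a moderate multiple of $a$. All alternatives within a moderate multiple of $a$ from the top therefore have similar shares. An alternative with a much smaller share must be far below. Exchangeable errors can repel one another, which breaks the argument.

Our main result gives all the restrictions for $J=3$. Up to boundary points, the attainable choice probabilities depend on $v$ only through the integer in (2). Each covariate value thus contributes one linear inequality in $\beta$ beyond the ranking, and these inequalities define the sharp identified set.

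The results have three limitations. First, for $J\ge4$ we obtain an outer set, and we do not determine the sharp set. Second, the integer slopes for $J=3$ come from a variational formula, for which we give finite approximations and explicit bounds but no closed form. Third, sharpness uses the unobserved characteristic $A$. Without it, our inequalities remain valid and still include all restrictions that are linear in $p$ when $J=3$, but nonlinear restrictions may exist.

The paper belongs to the literature on the rank-order property. Goeree, Holt and Palfrey (2005) and Fox (2007) derive the property from exchangeability, and Yan and Yoo (2019) extend it to ranked data. Khan, Komarova and Nekipelov (2026) characterize the identified set when the property itself is taken as the model. Komarova (2026) studies when rankings remain recoverable under limited attention or asymmetric errors. The closest work is Velez and Brown (2019), whose three-action inequality is the case of (2) in which the ceiling equals one.

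Other approaches compare observations that share an error distribution, as in Shi, Shum and Song (2018), Khan, Ouyang and Tamer (2021), and Pakes and Porter (2024). Our restrictions hold at a single covariate value.

The proofs use several known tools. One is an inequality of Alon and Yuster (1995). Another is the weight-shifting argument of Motzkin and Straus (1965). We reduce to finite supports by comparing sampling with and without replacement (Freedman, 1977), a comparison that Bellec and Fritz (2024) also use to optimize over i.i.d. laws. As in Gao and Li (2020), we integrate a monotonicity-based inequality over unrestricted heterogeneity and then read it in contrapositive form.

Section 2 contains the model and the identification results. Section 3 treats estimation, Section 4 treats quantal response equilibrium, and Section 5 concludes. Proofs not given in the text are in the appendices.

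## 2 Multinomial Choice Model

### 2.1 Model and Assumptions

Let $J\ge3$, $X=(X_1,\dots,X_J)$ with $X_j\in\mathbb R^D$, and $p_j(x)=\mathbb P(y=j\mid X=x)$. We write $x\beta$ for the vector $(x_j'\beta)_{j\le J}$.

**Assumption 1 (Independent Errors).** Given $(X,A)$, the errors $\epsilon_1,\dots,\epsilon_J$ are i.i.d. with a continuous distribution function $F(\cdot\mid X,A)$.

The assumption allows arbitrary heteroskedasticity across agents, a random scale and common shocks. Manski (1975) also requires full support. Imposing it would not change our results (see Appendix B.2).

For $v\in\mathbb R^J$ and a continuous distribution function $F$, define

$$P_j(v,F)=\int\Psi_j(t)\,dF(t),\qquad \Psi_j(t)=\prod_{k\ne j}F(t+v_j-v_k).$$

Let $C(v)$ be the convex hull of the vectors $P(v,F)$ as $F$ varies. Integrating over $A$ gives $p(x)\in C(x\beta_0)$.

The *identified set* $B_0$ consists of all $\beta$ for which some law of $(A,\epsilon)$ given $X$ satisfies Assumption 1 and generates $p(x)$ almost everywhere. Every $\beta\in B_0$ satisfies $p(x)\in C(x\beta)$ almost everywhere.

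If $v_j\ge v_k$, then $\Psi_j\ge\Psi_k$ pointwise, so $p_j\ge p_k$. This is the rank-order property.

### 2.2 Key Identifying Restrictions

Alon and Yuster (1995) prove that, for i.i.d. real random variables $U,U'$ and $d>a>0$,

$$\mathbb P(|U-U'|\le d)<(2\lceil d/a\rceil-1)\,\mathbb P(|U-U'|\le a).\tag{3}$$

We need a weighted version.

**Lemma 1.** *Let $F$ be continuous, and let $w\ge0$ be bounded and nondecreasing. If $a>0$, $m\ge1$ is an integer and $0\le d\le ma$, then*

$$\int w(t)[F(t+d)-F(t)]\,dF(t)\le(m-\tfrac12)\int w(t)[F(t+a)-F(t-a)]\,dF(t).$$

*Proof.* Since $w(t)=\int_0^\infty\mathbf 1\{w(t)>z\}\,dz$, it suffices to treat the indicator of an upper half-line, possibly all of $\mathbb R$. Let $\mu$ be the restriction of $dF$ to that set. The left side is $\frac12(\mu\otimes\mu)\{|s-t|\le d\}$. The integral on the right is at least $(\mu\otimes\mu)\{|s-t|\le a\}$. The claim is immediate if $d\le a$ or $\mu=0$. Otherwise apply (3) to $\mu$ after normalization. ∎

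Let alternative 1 have the highest index, and let alternative 2 be any alternative with $a=v_1-v_2>0$. For $k\ge3$ put $d_k=\max\{v_2-v_k,0\}$ and $m_k=\max\{1,\lceil d_k/a\rceil\}$. Define

$$c(v)=\frac12+\sum_{k=3}^J\left(m_k-\frac12\right)\ge1.$$

Fix $F$ and set $w(t)=\prod_{k\ge3}F(t+d_k)$, together with

$$q=\int w(t)F(t+a)\,dF(t),\qquad S=\int w(t)[F(t+a)-F(t-a)]\,dF(t).$$

Because $v_2-v_k\le d_k\le v_1-v_k$, monotonicity gives $P_1\ge q$ and $P_2\le q-S$. Replacing the factors of a product one at a time gives

$$w(t)F(t+a)-F(t)^{J-1}\le w(t)[F(t+a)-F(t)]+w(t)\sum_{k\ge3}[F(t+d_k)-F(t)].$$

Integrate against $dF$, using $\int F^{J-1}dF=1/J$ and Lemma 1. This yields $q-1/J\le c(v)S$. Therefore

$$P_1-\frac1J\le(P_1-q)+c(v)S\le c(v)(P_1-q+S)\le c(v)(P_1-P_2).$$

The inequality is linear in $P$, so it survives integration over $A$. This proves the first assertion below.

**Proposition 1 (Restriction at the Top).** *With the notation above, every $p\in C(v)$ satisfies*

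$$p_1-\frac1J\le c(v)(p_1-p_2).\tag{4}$$

*If $J=3$ and $v_1>v_2>v_3$, the constant is best possible at every $v$. For any $J$ and any positive integers $m_3,\dots,m_J$, it is best possible at some $v$ with those values.*

For $J=3$, (4) rearranges to (2). Pairs further down the ranking obey a quadratic inequality whose constant does not involve $J$.

**Proposition 2 (Restrictions for Other Pairs).** *Suppose $v_i>v_j\ge v_k>v_l$, where $k=j$ is allowed. Every $p\in C(v)$ satisfies*

$$(p_k-p_l)^2\le\left(\left\lceil\frac{2(v_k-v_l)}{v_i-v_j}\right\rceil+1\right)(p_i-p_j).\tag{5}$$

*For $J\ge4$, the exponent 2 cannot be lowered, even at the cost of a larger constant depending on $v$.*

Read in contrapositive form, these propositions exclude values of $\beta$ through inequalities that are linear in $\beta$.

**Theorem 1 (Identifying Restrictions).** *Under Assumption 1, let $\beta\in B_0$. For almost every $x$, the vectors $p=p(x)$ and $v=x\beta$ satisfy the following under every labeling of the alternatives.*

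*(i) If $p_j>p_k$, then $v_j>v_k$.*

*(ii) If $p_1>p_2>\max_{k\ge3}p_k$, then*

$$\sum_{k\ge3}(v_2-v_k)>\left(\frac{p_1-1/J}{p_1-p_2}-\frac{J-1}{2}\right)(v_1-v_2).$$

*(iii) If $p_i>p_j$, $p_k>p_l$, and either $k=j$ or $p_j>p_k$, then*

$$v_k-v_l>\left(\frac{(p_k-p_l)^2}{2(p_i-p_j)}-1\right)(v_i-v_j).$$

*(iv) If $p_i=p_j>p_l$, then $v_i=v_j$.*

*Proof.* Part (i) is the rank-order property. Given (i), parts (ii) and (iii) follow from (4), (5) and $\lceil z\rceil<z+1$. For (iv), suppose $v_i>v_j$. By (i) we have $v_j>v_l$, so (5) with $k=j$ gives $p_j=p_l$, a contradiction. The case $v_j>v_i$ is symmetric. ∎

**Example 1 (Point Identification without Rank Reversals).** Let $J=3$ and $\beta=(1,\theta)'$. Take $X_1-X_2=(Z,1)'$ and $X_2-X_3=(1,0)'$, with $Z$ uniform on $(0,1/2)$. Suppose that the data come from a logit model with $\theta_0=0$.

The ranking is the same at every covariate value, and it reveals only that $\theta\ge0$. As $Z\downarrow0$, both $p_1$ and $p_2$ tend to $1/(2+e^{-1})>1/3$. The coefficient on $v_1-v_2=Z+\theta$ in part (ii) therefore diverges, while the left side equals one. Hence $\theta=0$.

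The restrictions bound lower gaps from below relative to higher gaps. The next result shows that they are inherently one-sided.

**Proposition 3 (One-Sidedness).** *Let $p$ be a probability vector with $p_1>\dots>p_J>0$. There is $\Lambda<\infty$ such that $p\in C(v)$ whenever $v_1>\dots>v_J$ and $v_k-v_{k+1}\ge\Lambda(v_1-v_k)$ for all $k<J$.*

### 2.3 Three-Alternative Sharpness

Let $J=3$. Consider finite sequences $0\le F_0\le F_1\le\dots\le F_L=1$. Put $f_n=F_n-F_{n-1}$, and set $F_n=0$ for $n<0$ and $F_n=1$ for $n>L$. For each integer $m\ge1$, define

$$G_m(\lambda)=\sup_{F_0=0}\ \sum_{n=1}^Lf_n\big(F_{n-1}F_{n+m-1}-\lambda F_{n-m}F_{n-m-1}\big),\qquad\lambda\ge0,$$

$$H_m(\lambda)=\sup\left\{\frac{(1-\lambda)F_0^3}{3}+\sum_{n=1}^Lf_nF_{n+m-1}(F_{n-1}-\lambda F_n)\right\},\qquad0\le\lambda\le1.$$

The suprema range over all $L$ and all such sequences. Let $\mathcal T$ be the triangle of probability vectors with $p_1\ge p_2\ge p_3$, and define

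$$K_m=\big\{p\in\mathcal T:\ p_2-\lambda p_3\le G_m(\lambda)\ \ \forall\lambda\ge0,\quad p_2-\lambda p_1\le H_m(\lambda)\ \ \forall\lambda\in[0,1]\big\}.$$

Finally, let $M(p)=\min\{m:p\in K_m\}$. None of these objects involves $v$ or $\beta$.

**Theorem 2 (Attainable Choice Probabilities).**

*(a) If $v_1>v_2>v_3$, the closure of $C(v)$ is $K_m$, where $m=\lceil(v_2-v_3)/(v_1-v_2)\rceil$.*

*(b) $K_1\subsetneq K_2\subsetneq\cdots$. If $p_1>p_2>p_3$ and $R=(p_2-p_3)/(p_1-p_2)$, then*

$$\left\lceil\frac{R+2}{3}\right\rceil\le M(p)\le\lceil2R\rceil.$$

*(c) Restricting the suprema to a fixed $L$ lowers $G_m(\lambda)$ and $H_m(\lambda)$ by at most $3(1+\lambda)/L$.*

Suppose now that $p(X)$ has distinct components almost surely. For each $x$, let $x_{(1)},x_{(2)},x_{(3)}$ be the covariates in decreasing order of choice probability, and let $p^\downarrow(x)$ be the sorted probabilities. Define $B^*$ as the set of $\beta$ such that, for almost every $x$,

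$$(x_{(1)}-x_{(2)})'\beta>0,\qquad(x_{(2)}-x_{(3)})'\beta>\big(M(p^\downarrow(x))-1\big)\,(x_{(1)}-x_{(2)})'\beta.\tag{6}$$

**Theorem 3 (Sharp Identified Set).** *Let $J=3$, and suppose that $p(X)$ has distinct components almost surely.*

*(a) The convex cone $B^*$ contains $B_0$. It consists exactly of those $\beta$ at which Assumption 1 can reproduce $p(\cdot)$ to arbitrary uniform accuracy.*

*(b) If $p^\downarrow(X)$ almost surely avoids the boundaries of the sets $K_m$, then $B_0=B^*$.*

The boundaries in (b) form a set of area zero in the simplex. The condition therefore holds whenever $p(X)$ has a density.

Independence is essential. Suppose that

$$|v_1-v_2|<s<\min\{v_1,v_2\}-v_3,\tag{7}$$

and let the errors be a uniformly random permutation of $(0,s,2s)$, plus sufficiently small bounded i.i.d. noise. Alternative 3 is never chosen. Between 1 and 2, the larger error wins. Thus $p=(\frac12,\frac12,0)$.

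The other two vertices of $\mathcal T$ are approached with very small and very large i.i.d. errors. Exchangeable errors can therefore generate every interior point of $\mathcal T$ as soon as $v_2-v_3>v_1-v_2>0$. In Example 1, they leave every $\theta\in[0,1/2]$ in the identified set.

## 3 Estimation

Cube-root theory for maximum score, as in Kim and Pollard (1990), requires the population criterion to be curved at $\beta_0$. Curvature is usually obtained from conditions on the error density. With three or more alternatives, Proposition 1 supplies it from a condition on observed shares.

Normalize $\|\beta_0\|=1$, and let $j_\beta(x)$ be the smallest maximizer of $x_j'\beta$ over $j$. Given $N$ i.i.d. observations, let $\hat\beta$ maximize the fraction of correctly predicted choices,

$$\hat Q(\beta)=\frac1N\sum_{i=1}^N\mathbf 1\{y_i=j_\beta(X_i)\},$$

over the unit sphere.

**Assumption 2 (Covariates).** There are positive constants $\rho,\bar f,c_0$ and a measurable set $\mathcal X_0$ such that:

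(i) $\|X_j\|\le\rho$ almost surely for all $j$;

(ii) $\mathbb P(|(X_j-X_k)'\beta_0|\le t)\le\bar ft$ for all $j\ne k$ and $t>0$;

(iii) $\mathbb E\big[(\max_jX_j'\beta_0-X_{j_\beta(X)}'\beta_0)\mathbf 1\{X\in\mathcal X_0\}\big]\ge c_0\|\beta-\beta_0\|^2$ for all unit vectors $\beta$.

**Assumption 3 (Unequal Shares).** For some $\kappa>0$, $\max_jp_j(x)\ge1/J+\kappa$ on $\mathcal X_0$.

Assumption 2 does not involve the errors. Assumption 3 holds, for example, if some alternative has a share of at most $1/J-(J-1)\kappa$. It allows the two leading shares to be equal.

**Theorem 4 (Uniform Cube-Root Rate).** *Under Assumptions 1–3, for all $N$ and $t>0$,*

$$\mathbb P\big(\|\hat\beta-\beta_0\|>t(\kappa^2N)^{-1/3}\big)\le\bar K\,t^{-3/2},$$

*where $\bar K$ depends only on $(J,D,\rho,\bar f,c_0)$.*

No such result holds under exchangeability. Suppose that (7) holds with a fixed margin at every $x$ and every $\beta$ near $\beta_0$. The permutation errors of Section 2.3 then satisfy Assumption 3 and generate the same data at all those values of $\beta$.

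## 4 Quantal Response Equilibrium

In the structural quantal response model of McKelvey and Palfrey (1995), each player maximizes expected payoff plus a private shock. Haile, Hortaçsu and Kosenok (2008) show that, without symmetry and independence restrictions, the model can fit any behavior in a given game. Melo, Pogorelskiy and Shum (2019) obtain tests by comparing games. Velez and Brown (2019) ask for the empirical content of models with payoff-monotone shocks, of which i.i.d. shocks are the standard example.

Suppose that each player's shocks are i.i.d. across actions given a private characteristic, and that players are independent. Fix a strategy profile, and let $v$ be a player's expected payoffs against it. The profile is an equilibrium for some such shocks exactly when every player's mixed strategy belongs to the corresponding set $C(v)$.

Inequalities (4) and (5) are therefore tests within a single game. For players with three actions and distinct expected payoffs, Theorem 2 gives the complete test up to boundary points. For example, the frequencies $(0.46,0.44,0.10)$ at expected payoffs $(3,2,0)$ are consistent with exchangeable shocks. They violate (2), so no mixture of i.i.d. shocks can generate them.

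## 5 Conclusion

Independence across alternatives makes choice probabilities informative about ratios of utility differences, however the error distribution varies across agents. With three alternatives, the additional information at each covariate value is summarized by a single integer. The sharp identified set for four or more alternatives remains open, as does inference based directly on (6).

## Appendix A. Proofs for Section 2.2

Call a finitely supported distribution *tie-free* at $v$ if $v_j+t\ne v_k+t'$ for all $j\ne k$ and all atoms $t,t'$. Spreading each atom over a short enough interval then changes no choice. The choice probabilities of a tie-free distribution are therefore generated by a continuous one, and we also denote them by $P(v,F)$.

### A.1 Optimality in Proposition 1

Suppose that there is $s>a$ with

$$(m_k-1)s<v_2-v_k<v_1-v_k<m_ks\qquad\text{for all }k\ge3.\tag{8}$$

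Such an $s$ always exists when $J=3$ and $v_1>v_2>v_3$. Write $b=v_2-v_3$ and $m=m_3$, and choose

$$\frac{a+b}{m}<s<\frac{b}{m-1},$$

with no upper bound if $m=1$. The interval is nonempty and lies above $a$ because $b>(m-1)a$.

For general $J$ and given $(m_k)$, take $a=1$ and $s=1+\eta$ with $0<\eta<1/\max_km_k$. Choose distinct values $v_2-v_k\in((m_k-1)s,\ m_ks-1)$. Then (8) holds and $\lceil(v_2-v_k)/a\rceil=m_k$.

Let $F$ be uniform on $\{s,2s,\dots,Ls\}$, and put $F_n=\min\{n/L,1\}$. All comparisons involving alternative 1 or 2 are strict, so spreading the atoms slightly leaves $P_1$ and $P_2$ unchanged. By (8),

$$P_1=\frac1L\sum_{n=1}^LF_n\prod_{k\ge3}F_{n+m_k-1},\qquad P_2=\frac1L\sum_{n=1}^LF_{n-1}\prod_{k\ge3}F_{n+m_k-1}.$$

As $L\to\infty$,

$$P_1-P_2=\frac{1}{(J-1)L}+O(L^{-2}),\qquad P_1-\frac1J=\frac1L\left(\frac12+\frac{\sum_{k\ge3}(m_k-1)}{J-1}\right)+O(L^{-2}).$$

The ratio of the second quantity to the first tends to $(J-1)/2+\sum_{k\ge3}(m_k-1)=c(v)$. ∎

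### A.2 Proof of Proposition 2

By Jensen's inequality, it suffices to treat one continuous $F$. Put $a=v_i-v_j$, $b=v_k-v_l$ and $\Phi(t)=\prod_{r\ne i,j}F(t-v_r)$. For $n\in\mathbb Z$, let $I_n=(na,(n+1)a]$, let $\mu_n$ be its mass under $F$, and put

$$\Phi_n=\Phi(na+v_i)=\Phi((n+1)a+v_j).$$

We have $\Psi_i(t)=\Phi(t+v_i)F(t+a)$ and $\Psi_j(t)=\Phi(t+v_j)F(t-a)$. Hence

$$P_i-P_j\ge\int\Phi(t+v_i)[F(t+a)-F(t-a)]\,dF(t)\ge\sum_n\mu_n^2\Phi_n.\tag{9}$$

Let $\gamma_n=\sup_{I_n}(\Psi_k-\Psi_l)\ge0$. Since $\Psi_k(t)\le\Psi_j(t)\le\Phi(t+v_j)$, we have $\gamma_n\le\Phi_n$.

Next, $\Psi_l(t)\ge\Psi_k(t-2b)$. Indeed, both products contain the factor $F(t-b)$, and for $r\ne k,l$ we have $t+v_l-v_r\ge t-2b+v_k-v_r$. With $\ell=\lceil2b/a\rceil$, it follows that

$$\gamma_n\le\Psi_k((n+1)a)-\Psi_k((n-\ell)a).$$

The function $\Psi_k$ is nondecreasing with values in $[0,1]$, so $\sum_n\gamma_n\le\ell+1$. By the Cauchy–Schwarz inequality and (9),

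$$(P_k-P_l)^2\le\Big(\sum_n\mu_n\gamma_n\Big)^2\le\Big(\sum_n\gamma_n\Big)\Big(\sum_n\mu_n^2\gamma_n\Big)\le(\ell+1)(P_i-P_j).$$

For the exponent, take $J\ge4$ and $v_1>\dots>v_J$. Let the error equal $s\in(v_1-v_3,\,v_1-v_4)$ with probability $\delta$ and zero otherwise, with $s$ chosen to avoid ties. Then $P_2=\delta(1-\delta)$, $P_3=\delta(1-\delta)^2$ and $P_4=0$. As $\delta\to0$, we get $P_3-P_4\sim\delta$ and $P_2-P_3\sim\delta^2$. ∎

### A.3 Proof of Proposition 3

For $k<J$, let $F$ be uniform on $[0,v_k-v_{k+1}]$. Alternatives after $k$ are never chosen. The joint law of the first $k$ utilities is within total variation distance

$$\sum_{j<k}\frac{v_j-v_k}{v_k-v_{k+1}}\le\frac J\Lambda$$

of the law of $k$ i.i.d. variables. Thus $P(v,F)$ is within $J/\Lambda$ of the uniform distribution on $\{1,\dots,k\}$. The same holds for $k=J$ if $F$ is uniform on a long enough interval.

These $J$ uniform distributions are the vertices of the simplex of decreasing probability vectors. The vector $p$ is interior to that simplex, so it remains in the convex hull after sufficiently small perturbations of the vertices. ∎

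## Appendix B. Proofs for Section 2.3

### B.1 Proof of Theorem 2

Write $a=v_1-v_2$, $b=v_2-v_3$ and $m=\lceil b/a\rceil$. Let $g(\lambda)$ and $h(\lambda)$ be the suprema over $C(v)$ of $p_2-\lambda p_3$ and $p_2-\lambda p_1$, respectively. Steps 1–6 show that $g=G_m$ and $h=H_m$.

For a tie-free $F$ with atoms $t_1<\dots<t_L$ and masses $f_n$, we have

$$\begin{aligned}P_1&=\sum_nf_nF(t_n+a)F(t_n+a+b),\\P_2&=\sum_nf_nF(t_n-a)F(t_n+b),\\P_3&=\sum_nf_nF(t_n-b)F(t_n-a-b).\end{aligned}\tag{10}$$

Write $F_n=f_1+\dots+f_n$.

**Step 1: lower bounds.** Place the atoms at $t_n=ns$. If $s$ is slightly larger than $a$, then

$$(m-1)s<b<ms<a+b<(m+1)s.$$

By (10), $P_2=\sum_n f_nF_{n-1}F_{n+m-1}$ and $P_3=\sum_n f_nF_{n-m}F_{n-m-1}$. Hence $g\ge G_m$.

If instead $s$ satisfies (8), then

$$P_2-\lambda P_1=\sum_nf_nF_{n+m-1}(F_{n-1}-\lambda F_n).$$

Take a sequence in the definition of $H_m$, and split its initial mass $F_0$ into many equal atoms placed before the others. As their number grows, their contribution to the sum tends to $\int_0^{F_0}(1-\lambda)z^2\,dz=(1-\lambda)F_0^3/3$. The remaining terms are unchanged. Hence $h\ge H_m$.

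**Step 2: reduction to finite supports.** Let $F$ be continuous, and let $\hat F$ be the empirical distribution of $L$ independent draws from $F$. It is tie-free almost surely.

Three draws from $\hat F$ use distinct sample points with probability at least $1-3/L$. Conditional on that event, and averaging over the sample, they are i.i.d. with law $F$. So $\mathbb E\,P(v,\hat F)$ is within total variation distance $3/L$ of $P(v,F)$.

It follows that $g(\lambda)$ and $h(\lambda)$ exceed their suprema over tie-free distributions with at most $L$ atoms by at most $3(1+\lambda)/L$.

**Step 3: merging close atoms.** In Steps 3–5, assume that $b\ge a$. Suppose that a tie-free $F$ has two atoms $t,t'$ with $|t-t'|<a$. Let $\sigma=\delta_t-\delta_{t'}$. We claim that $z\mapsto P(v,F+z\sigma)$ is affine.

The probability that $j$ is chosen is the integral of an indicator against the threefold product of the error law. Expand this product. Every term of degree two or three in $z$ has $\sigma$ in two coordinates $k$ and $l$ with $v_k>v_l$.

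When $\epsilon_k,\epsilon_l\in\{t,t'\}$, alternative $k$ beats $l$, because $v_k-v_l\ge a>|t-t'|$. The choice then does not depend on $\epsilon_l$. Since $\sigma$ has total mass zero, the term vanishes. This proves the claim.

Thus $P(v,F)$ is a convex combination of the two vectors obtained by moving the combined mass entirely to $t$ or entirely to $t'$. Both distributions are tie-free and have fewer atoms. By repeating this operation, we may restrict attention to

$$t_{n+1}-t_n>a\quad\text{for all }n.\tag{11}$$

**Step 4: upper bound for $g$.** By (11) and $b\le ma$,

$$F(t_n-a)=F_{n-1},\qquad F(t_n+a)=F_n,\qquad F_n\le F(t_n+b)\le F_{n+m-1},$$

$$F(t_n-b)\ge F_{n-m},\qquad F(t_n-a-b)\ge F_{n-m-1}.$$

Substituting in (10) bounds $P_2-\lambda P_3$ by the sum defining $G_m(\lambda)$. Hence $g\le G_m$.

**Step 5: upper bound for $h$.** Put $e_n=F_{n-1}-\lambda F_n$, with positive and negative parts $e_n^+$ and $e_n^-$. By (10), Step 4 and $F(t_n+a+b)\ge F(t_n+b)$,

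$$P_2-\lambda P_1\le\sum_nf_ne_nF(t_n+b)\le W,$$

where

$$W=\frac{(1-\lambda)F_0^3}{3}+\sum_{n=1}^Lf_n\big(e_n^+F_{n+m-1}-e_n^-F_n\big)$$

and initially $F_0=0$. Regard $W$ as a function of the sequence $0\le F_0\le\dots\le F_L=1$. We modify the sequence so that all $e_n\ge0$, without lowering $W$.

Let $n$ be the first index with $e_n<0$.

- If $F_{n-1}>0$, multiply $F_0,\dots,F_{n-1}$ by $\lambda F_n/F_{n-1}>1$.
- If $F_{n-1}=0$, set $F_0=\dots=F_{n-1}=\lambda F_n$.

In both cases the sequence remains nondecreasing, because $\lambda\le1$. The initial term and the terms with index below $n$ do not decrease, and $e_k$ remains nonnegative for $k<n$. The $n$th term was nonpositive and becomes zero, since now $e_n=0$. Terms with index above $n$ do not change.

After at most $L$ modifications, all $e_n$ are nonnegative. Then $W$ equals the expression defining $H_m(\lambda)$, with the same $L$. Hence $h\le H_m$.

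Apply Steps 2–5 with $b=ma$, padding shorter sequences with ones. This also proves part (c).

**Step 6: the case $b<a$.** Here $m=1$. For every continuous $F$, lowering $v_3$ weakly raises $P_2$ and weakly lowers $P_3$. Lowering $v_3$ until $b=a$ therefore gives $g\le G_1$. Similarly, lowering $v_1$ weakly raises $P_2$ and weakly lowers $P_1$. Lowering $v_1$ until $a=b$ gives $h\le H_1$.

The same two comparisons show that $G_m$ and $H_m$ are nondecreasing in $m$. Hence $K_m\subseteq K_{m+1}$.

**Step 7: the remaining directions.** The closure $\bar C$ of $C(v)$ is a compact convex subset of $\mathcal T$. The vertices of $\mathcal T$ are

$$\pi^1=(1,0,0),\qquad\pi^2=(\tfrac12,\tfrac12,0),\qquad\pi^3=(\tfrac13,\tfrac13,\tfrac13).$$

Taking $F$ uniform on a very short or a very long interval shows that $\pi^1,\pi^3\in\bar C$. Steps 1–6 give $\bar C\subseteq K_m$.

For the reverse inclusion, consider a linear functional $p\mapsto\xi'p$. If its maximum over $\mathcal T$ is attained at $\pi^1$ or $\pi^3$, then its maxima over $\bar C$ and $K_m$ agree.

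Otherwise $\xi_2>\xi_1$ and $\xi_1+\xi_2>2\xi_3$, which also gives $\xi_2>\xi_3$. Subtract $\max\{\xi_1,\xi_3\}$ from each coordinate and rescale. The functional becomes either $p_2-\lambda p_3$ with $\lambda\ge0$, or $p_2-\lambda p_1$ with $0<\lambda<1$. In both cases its maximum over $K_m$ is at most its maximum over $\bar C$.

By separation, $K_m=\bar C$. This proves part (a).

**Step 8: part (b).** By Proposition 1 and part (a), the best constant in the inequality $p_2-p_3\le\text{const}\cdot(p_1-p_2)$ on $K_m$ is $3m-2$. The sets $K_m$ are therefore distinct, and $M(p)\ge(R+2)/3$.

Take the uniform distribution on $m+1$ consecutive points of the first lattice in Step 1. It gives

$$\left(\frac{m+2}{2m+2},\ \frac{m}{2m+2},\ 0\right)\in K_m.$$

The convex hull of this point, $\pi^1$ and $\pi^3$ is $\{p\in\mathcal T:p_2-p_3\le\frac m2(p_1-p_2)\}$. Hence $M(p)\le\lceil2R\rceil$. ∎

### B.2 Proof of Theorem 3

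Fix $x$ with distinct choice probabilities, label the alternatives so that $p_1>p_2>p_3$, and let $v=x\beta$. If $p$ lies in the closure of $C(v)$, the rank-order property forces $v_1>v_2>v_3$. By Theorem 2, membership is then equivalent to $\lceil b/a\rceil\ge M(p)$, that is, to $b>(M(p)-1)a$.

So (6) holds at $x$ exactly when $p(x)$ lies in the closure of $C(x\beta)$. In particular, $B^*$ contains every $\beta$ that reproduces $p(\cdot)$ exactly or to arbitrary accuracy.

Conversely, let $\beta\in B^*$. Let $\mathcal F$ be the countable family of finite normal mixtures with rational parameters. It is weakly dense among all distributions. The map $F\mapsto P(v,F)$ is weakly continuous at every continuous $F$, since ties have probability zero. Therefore the convex hull of $\{P(v,F):F\in\mathcal F\}$ has closure $K_m$. Being convex, it contains the interior of $K_m$ relative to the plane of the simplex.

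Suppose that $p^\downarrow(x)$ is interior to $K_m$. Then it lies in a nondegenerate triangle generated by three members of $\mathcal F$. Choose the first such triple in a fixed enumeration, and let $A$ select among its members with the barycentric weights. Since $P(v,F)$ is continuous in $v$, this construction is measurable in $x$. It satisfies Assumption 1, with full-support errors, and reproduces $p(x)$. This proves (b).

In general, fix an interior point $p^\circ$ of $K_1$. For $0<\eta<1$, the point $(1-\eta)p^\downarrow(x)+\eta p^\circ$ is interior to $K_m$, so the same construction reproduces it. Letting $\eta\downarrow0$ proves (a). ∎

## Appendix C. Proof of Theorem 4

Let $Q(\beta)=\mathbb E\,\hat Q(\beta)=\mathbb E\,p_{j_\beta(X)}(X)$. Fix $x\in\mathcal X_0$, and consider an alternative $j$ whose true index is $a>0$ below the maximum.

All index differences are at most $2\rho$. In Proposition 1 we therefore have $d_k\le2\rho-a$ and $m_k\le2\rho/a$. Hence $c(v)\le2(J-2)\rho/a$, and

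$$\max_kp_k(x)-p_j(x)\ge\frac{\kappa a}{2(J-2)\rho}.$$

Outside $\mathcal X_0$, the alternative $j_{\beta_0}(x)$ still has the largest choice probability. Assumption 2(iii) now gives

$$Q(\beta_0)-Q(\beta)\ge\kappa c_1\|\beta-\beta_0\|^2,\qquad c_1=\frac{c_0}{2(J-2)\rho}.\tag{12}$$

Let $\mathcal G_\delta$ consist of the functions $\mathbf 1\{y=j_\beta(x)\}-\mathbf 1\{y=j_{\beta_0}(x)\}$ with $\|\beta-\beta_0\|\le\delta$. The sets $\{y=j_\beta(x)\}$ are built from a bounded number of halfspaces. So $\mathcal G_\delta$ is a VC-subgraph class whose index is bounded in terms of $(J,D)$. It has the envelope

$$E_\delta=\mathbf 1\Big\{\min_{j\ne k}|(x_j-x_k)'\beta_0|\le2\rho\delta\Big\},$$

and Assumption 2(ii) gives $\mathbb E\,E_\delta^2\le J^2\bar f\rho\delta$.

For a measurable VC-subgraph class with envelope $E$, the expected supremum of the absolute difference between sample and population means is at most a constant times $(\mathbb E\,E^2/N)^{1/2}$. The constant depends only on the VC index (van der Vaart and Wellner, 1996, Theorems 2.6.7 and 2.14.1). Consequently,

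$$\Delta(\delta)=\sup_{\|\beta-\beta_0\|\le\delta}\big|\hat Q(\beta)-\hat Q(\beta_0)-Q(\beta)+Q(\beta_0)\big|$$

satisfies $\mathbb E\,\Delta(\delta)\le c_2\sqrt{\delta/N}$, where $c_2$ depends only on $(J,D,\rho,\bar f)$.

Suppose that $2^kr<\|\hat\beta-\beta_0\|\le2^{k+1}r$. Since $\hat Q(\hat\beta)\ge\hat Q(\beta_0)$, inequality (12) implies $\Delta(2^{k+1}r)\ge\kappa c_14^kr^2$. Markov's inequality and a union bound give

$$\mathbb P(\|\hat\beta-\beta_0\|>r)\le\sum_{k\ge0}\frac{c_2\sqrt{2^{k+1}r/N}}{\kappa c_14^kr^2}\le\frac{\bar K}{\kappa\sqrt N\,r^{3/2}}.$$

Setting $r=t(\kappa^2N)^{-1/3}$ completes the proof. ∎
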